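\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{The optimal scaling range for constant-speed interface flow from Glauber-Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the reaction strengths $K$ for which unbalanced Glauber-Kawasaki dynamics on the $d$-dimensional discrete torus of side $N$ obeys Huygens' principle. Funaki, van Meurs, Sethuraman and Tsunoda derived this principle for $K\le\delta\sqrt{\log N}$, linear diffusion, and as long as the interface is smooth. We prove it for all diverging $K=o(N^2/(\log N)^{2/d})$, for all times, for arbitrary open initial regions, and for gradient exchange rates with nonlinear diffusion. The flip rates need not be attractive.

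This range is optimal. For continuous initial profiles and any other diverging $K=o(N^2)$, droplets appear ahead of the interface and the limit fails. Our condition on the initial entropy is optimal as well. The main tool is a local large deviation bound which is uniform in the size of the system and in the initial configuration.

\medskip\noindent
Keywords: Hydrodynamic limit, Huygens' principle, Glauber-Kawasaki dynamics, Nucleation. \quad 2020MSC: 60K35, 82C22, 35K57.
\end{abstract}

\section{Introduction}

The papers \cite{FT,EFHPS,FvMST1,F,FvMST2} derive moving interfaces from particle systems with fast diffusion and a bistable reaction of strength $K\to\infty$. When the two stable densities are not equally stable, \cite{FvMST2} shows that the interface moves at constant speed. All of these papers use the relative entropy method, which restricts $K$ to at most logarithmic growth in the system size. Here we find the exact range of $K$ in which the constant-speed limit is valid.

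\subsection{The Glauber-Kawasaki dynamics}

Fix $d\ge1$, and let $\T_N^d=(\Z/N\Z)^d$ and $\mathcal X_N=\{0,1\}^{\T_N^d}$. For $\eta\in\mathcal X_N$, we write $\eta^x$ for $\eta$ flipped at the site $x$, and $\eta^b$ for $\eta$ with the values at the two ends of the nearest-neighbor bond $b$ exchanged. Translations are denoted by $\tau_x$. We study the process $\eta^N(t)$ generated by
\begin{gather*}
L_N=\frac{N^2}{\sqrt K}L_K+\sqrt K L_G,\\
L_KF(\eta)=\sum_b c_b(\eta)\{F(\eta^b)-F(\eta)\},\qquad
L_GF(\eta)=\sum_x c_x(\eta)\{F(\eta^x)-F(\eta)\}.
\end{gather*}
The flip rates are $c_x=\tau_xc_0$ for a local function $c_0\ge0$. Let $\nu_u$ be the Bernoulli product measure of density $u$. Our assumption on the exchange rates is that of \cite{FvMST1}:
\begin{itemize}
\item[(EX)] $c_{x,x+e_i}=\tau_xc_{0,e_i}$, where $c_{0,e_i}$ is local, strictly positive and independent of $\eta_0,\eta_{e_i}$. There are local functions $g_1,\dots,g_d$ with $c_{0,e_i}(\eta)(\eta_0-\eta_{e_i})=g_i-\tau_{e_i}g_i$, and $P(u)\equiv E^{\nu_u}[g_i]$ does not depend on $i$.
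\end{itemize}
Then $P'(u)=E^{\nu_u}[c_{0,e_i}]>0$ on $[0,1]$; see \cite[Section 1.1]{FvMST1}. The model of \cite{FvMST2} is $c_b\equiv1$, with $P(u)=u$. Another example is $c_{0,e_i}=1+a(\eta_{-e_i}+\eta_{2e_i})$ for $a>-\frac12$, with $P(u)=u+au^2$.

Put $g_0=(1-2\eta_0)c_0$ and $f(u)=E^{\nu_u}[g_0]$. We assume that the polynomial $f$ is bistable and unbalanced:
\begin{itemize}
\item[(BS)] $f$ has exactly three zeros in $[0,1]$. They satisfy $0<\alpha_-<\alpha_*<\alpha_+<1$ and $f'(\alpha_\pm)<0<f'(\alpha_*)$.
\item[(UB)] $\int_{\alpha_-}^{\alpha_+}f(u)P'(u)\,du>0$.
\end{itemize}
A negative integral in (UB) is reduced to this case by interchanging particles and holes.

\subsection{The limiting equation: Huygens' principle}

Two parameters are used throughout:
\[
\e\equiv K^{-1/2},\qquad \ell\equiv\e N=N/\sqrt K.
\]
The equation associated with $L_N$ is $\partial_tu=\e\Delta P(u)+\e^{-1}f(u)$ on $\T^d=(\R/\Z)^d$. Its transition layers have width of order $\e$, that is, of order $\ell$ lattice sites. Their profile $U$ and speed $c_*$ solve
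\begin{equation}\label{U}
(P(U))''+c_*U'+f(U)=0,\qquad U(\mp\infty)=\alpha_\pm .
\end{equation}
The change of variable $dz=P'(U)\,d\tilde z$ (cf.\ \cite{En}) turns \eqref{U} into $\tilde U''+c_*\tilde U'+(P'f)(\tilde U)=0$, whose reaction term is bistable. By the classical theory \cite{FM}, there is a unique speed $c_*$ admitting a monotone solution. This solution satisfies $U'<0$ and $U'(\pm\infty)=0$, and (UB) gives $c_*>0$.

For an open set $G_0\subset\T^d$ and $t>0$, Huygens' principle prescribes
\[
G_t=\{v\in\T^d:\dist(v,G_0)<c_*t\},\qquad \Gamma_t=\partial G_t .
\]
Let $\chi_{\Gamma_t}$ be equal to $\alpha_+$ on $G_t$ and to $\alpha_-$ elsewhere. No regularity of $\Gamma_t$ is needed for these definitions.

\subsection{Main results: the hydrodynamic limit and its optimality}

Let $\alpha^N(t)=N^{-d}\sum_x\eta^N_x(t)\delta_{x/N}$. We describe the initial state by a profile $u_0:\T^d\to(0,1)$ with the following property:
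\begin{itemize}
\item[(IP)] There is a nonempty open set $G_0$ with $\overline{G_0}\ne\T^d$ such that $\inf_Fu_0>\alpha_*$ for every compact $F\subset G_0$, and $\sup_Fu_0<\alpha_*$ for every compact $F\subset\T^d\setminus\overline{G_0}$.
\end{itemize}
Let $\nu_0^N$ be the product measure on $\mathcal X_N$ with means $u_0(x/N)$. We write $\PP^{\mu^N}$ for the law of the process with initial distribution $\mu^N$, and $H(\cdot|\cdot)$ for relative entropy.

\begin{thm}[Hydrodynamic limit]\label{t:main}
Assume {\rm(EX), (BS), (UB)} and {\rm(IP)}. Let $K=K(N)\to\infty$, and suppose that
\begin{equation}\label{range}
K=o\Big(\frac{N^2}{(\log N)^{2/d}}\Big),\qquad H(\mu^N|\nu_0^N)=o\Big(\frac{N^d}{K^{d/2}}\Big).
\end{equation}
Then, for all $0<t_0<T<\infty$, $\gamma>0$ and $\phi\in C^\infty(\T^d)$,
\[
\lim_{N\to\infty}\PP^{\mu^N}\Big(\sup_{t\in[t_0,T]}\big|\langle\alpha^N(t),\phi\rangle-\langle\chi_{\Gamma_t},\phi\rangle\big|>\gamma\Big)=0.
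\]
If $\mu^N=\nu_0^N$, this probability is at most $e^{-\kappa\ell^d}$ for some $\kappa>0$ and all large $N$.
\end{thm}

In terms of $\ell$, the conditions \eqref{range} read $\ell^d/\log N\to\infty$ and $H(\mu^N|\nu_0^N)=o(\ell^d)$. Neither can be relaxed. To state this, we say that \emph{the dense phase fills} an open set $O$ at time $t$ if $\langle\alpha^N(t),\phi\rangle\to\alpha_+\int\phi$ in probability for every $\phi\in C_c^\infty(O)$.

\begin{thm}[Optimality]\label{t:opt}
Assume {\rm(EX), (BS), (UB)} and {\rm(IP)}, and let $u_0$ be continuous. Let $K\to\infty$ with $K=o(N^2)$.
\begin{enumerate}
\item Let $\mu^N=\nu_0^N$, and suppose that $\ell^d\le A\log N$ along a subsequence, for some $A<\infty$. Then there is $\sigma>0$ such that, along this subsequence and at every time $t>0$, the dense phase fills $\{\dist(\cdot,G^\sigma)<c_*t\}$, where $G^\sigma\equiv\{u_0>\alpha_*-\sigma\}$.
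\item For every $\gamma>0$ there are a point $v_0\notin\overline{G_0}$ and product measures $\mu^N$ with $H(\mu^N|\nu_0^N)\le\gamma\ell^d$ for large $N$, such that at every time $t>0$ the dense phase fills $\{\dist(\cdot,v_0)<c_*t\}$.
\end{enumerate}
\end{thm}

The open set $G^\sigma$ contains $\overline{G_0}$, and the inclusion is strict because $\T^d$ is connected. So in both cases, for small $t$, the dense phase fills a ball on which $\chi_{\Gamma_t}=\alpha_-$. In particular, for continuous $u_0$, $\mu^N=\nu_0^N$ and $1\ll K\ll N^2$, \emph{Huygens' principle holds if and only if $K=o(N^2/(\log N)^{2/d})$.}

\subsection{Structure of the proofs}\label{s:structure}

We zoom in to the scale of the transition layer. The process $\xi(s)\equiv\eta^N(\e s)$ has generator
\[
\cL=\ell^2L_K+L_G.
\]
We extend configurations periodically to $\Z^d$ and set $\rho(s,y)\equiv\xi_{\lfloor\ell y\rfloor}(s)$ for $y\in\R^d$. Thus $\rho(s)$ has period $1/\e$ and belongs to the set $\cM$ of measurable functions $\R^d\to[0,1]$. We compare it with the semigroup $\Phi_s$ on $\cM$ of the parameter-free equation
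\begin{equation}\label{PDE}
\partial_su=\Delta P(u)+f(u)\qquad\text{on }\R^d,
\end{equation}
which is constructed in Section \ref{s:stab}. Distances near a point $y$ are measured with the weight $\omega_y(y')=\exp(-\sqrt{1+|y'-y|^2})$ and the norms
\[
\|u\|_y\equiv\|\omega_yu\|_{H^{-1}(\R^d)},\qquad |u|_y\equiv\|\omega_yu\|_{L^2(\R^d)}.
\]
Here $\|z\|_{H^{-1}}^2=\langle z,(1-\Delta)^{-1}z\rangle$. We call a finite set $Y\subset\R^d$ \emph{separated} if the cubes $y+[0,1)^d$, $y\in Y$, are disjoint modulo $\e^{-1}\Z^d$. Let $\PP_\eta$ be the law of $\xi$ started from $\eta$.

\begin{thm}[Local estimate]\label{t:loc}
Assume {\rm(EX)} and {\rm(BS)}. For all $\bar S,\delta>0$ there are $\kappa,\ell_0>0$ with the following property. If $\ell\ge\ell_0$ and $\e\le\frac1{10}$, then for all $\eta\in\mathcal X_N$, all $s\in[0,\bar S]$ and all separated sets $Y$,
\[
\PP_\eta\big(\|\rho(s)-\Phi_s\rho(0)\|_y>\delta\ \text{ for all }y\in Y\big)\le\exp(-\kappa|Y|\ell^d).
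\]
\end{thm}

The constants do not depend on the size $1/\e$ of the rescaled torus, and the process can be restarted from any configuration. We therefore cut time into steps of bounded length. In each step, the bistable equation moves the phases at speed close to $c_*$ and removes small errors (Lemma \ref{l:prop}), so errors do not accumulate. If $\ell^d\gg\log N$, a union bound shows that no large error occurs anywhere, and Theorem \ref{t:main} follows.

For Theorem \ref{t:opt}, we show that a supercritical droplet in the region $G^\sigma$ costs at most $C\sigma^2|\log\sigma|^d\ell^d$ in entropy. If $\ell^d\le A\log N$ and $\sigma$ is small, such droplets are present initially. A percolation argument, based on Theorem \ref{t:loc} with large sets $Y$, shows that they grow.

\subsection{Discussion}

Theorem \ref{t:main} contains the main result \cite[Theorem 1.1]{FvMST2}. That result assumes $K\le\delta\sqrt{\log N}$, $H(\mu^N|\nu_0^N)=O(N^{d-\epsilon})$, and $u_0\in C^4$ with a nondegenerate level set $\{u_0=\alpha_*\}$. These assumptions imply \eqref{range} and (IP). It is also restricted to times at which $\Gamma_t$ is smooth, and to linear diffusion; the nonlinear case is left open in \cite[Section 1.5]{FvMST2}.

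Most related work concerns balanced reactions, where the limit is a curvature flow on a longer time scale. The results of \cite{FT,EFHPS,FvMST1} and the non-gradient result \cite{F} all require $K=O(\log N)$. For simple exclusion, Katsoulakis and Souganidis \cite{KS} allow $K$ to be a certain power of $N$ and go past singularities; see also \cite{Bo}. Models with a branching dual are treated in \cite{HD,HL}. Our theorems do not address the curvature time scale. For semilinear PDEs, the constant-speed limit for all times is classical \cite{BSS}. We are not aware of an earlier necessary and sufficient condition on $K$ in any of these particle problems.

Several of our ideas have earlier sources. Turning a PDE estimate into a block construction for a rapidly stirred system is due to Durrett and Neuhauser \cite{DN}, and the contour argument is standard \cite{Du}. The barriers in Lemma \ref{l:prop} are variants of those of Fife and McLeod \cite{FM}. Replacing local functions by means of a Dirichlet form bound goes back to \cite{GPV,KOV}, and large deviations at fixed $K$ were studied in \cite{JLV}. Localizing the Dirichlet form bound by a weighted sum over nested boxes is an idea of Fritz \cite{Fr}. In Lemma \ref{l:DF} we carry it out for an arbitrary change of the path measure, which is what gives exponential bounds that are uniform in the volume.

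Two limitations should be noted. We do not treat non-gradient or anisotropic exchange rates. Also, Theorem \ref{t:opt} uses that $u_0$ takes values just below $\alpha_*$. For profiles that jump across $\alpha_*$, Theorem \ref{t:main} applies, but we do not claim that its range is optimal.

Section \ref{s:PDE} contains the results on \eqref{PDE}. Theorems \ref{t:loc}, \ref{t:main} and \ref{t:opt} are proved in Sections \ref{s:loc}, \ref{s:main} and \ref{s:opt}, respectively.

\section{Generation and propagation for the rescaled equation}\label{s:PDE}

Balls $B(y,R)$ are closed. Fix a smooth probability density $k$ supported in $B(0,1)$, and put $k_h=h^{-d}k(\cdot/h)$ for $h\le1$. The derivatives of $\omega_y$ of order one and two are bounded by $C\omega_y$. Hence, for $|u|\le1$:
\begin{itemize}
\item[(N1)] $\|u\|_y\le|u|_y\le C\|u\|_\infty$, and $|u|_y\le Ce^{-R/2}$ if $u=0$ on $B(y,R)$;
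\item[(N2)] $\|u\|_y\le C\|u\|_{y'}$ if $|y-y'|\le\sqrt d$;
\item[(N3)] $|(k*u)(y)|\le C\|u\|_y$ and $\|k_h*u-u\|_y\le Ch$.
\end{itemize}
For the last bound, note that $k_h*u-u$ is the divergence of a vector field bounded by $Ch$.

\subsection{Stability and comparison}\label{s:stab}

\begin{lem}\label{l:stab}
Let $u,\tilde u:[0,\bar S]\times\R^d\to[0,1]$ be measurable, and let $m,W_0,\dots,W_d$ be bounded and measurable. Put $w=u-\tilde u-m$, and suppose that for every $s$, in the sense of distributions,
\[
w(s)=w(0)+\int_0^s\Big\{\Delta\big(P(u)-P(\tilde u)\big)+f(u)-f(\tilde u)+W_0+\sum_{i=1}^d\partial_i^2W_i\Big\}ds'.
\]
Then, with constants $C_0,C$ depending only on $d,P,f$, for all $s$ and $y$,
\[
\|w(s)\|_y^2\le e^{2C_0s}\Big(\|w(0)\|_y^2+C\int_0^s\Big\{|m|_y^2+\sum_{i=0}^d|W_i|_y^2\Big\}ds'\Big).
\]
\end{lem}

\begin{proof}
Let $\omega=\omega_y$, $z=\omega w$ and $\zeta=(1-\Delta)^{-1}z$. Since $z$ is bounded in $L^2$ and $\partial_sz$ is bounded in $H^{-2}$, the function $\|z\|^2_{H^{-1}}$ is absolutely continuous with derivative $2\langle\partial_sz,\zeta\rangle$. Write $P(u)-P(\tilde u)=a(w+m)$ and $f(u)-f(\tilde u)=a'(w+m)$, where $a,a'$ are bounded and $a\ge a_0\equiv\min P'>0$. Using $\Delta\zeta=\zeta-z$,
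\[
\int aw\,\Delta(\omega\zeta)=\int az\Big(\zeta-z+2\frac{\nabla\omega}\omega\cdot\nabla\zeta+\frac{\Delta\omega}\omega\zeta\Big)
\le-a_0\|z\|_{L^2}^2+C\|z\|_{L^2}\|\zeta\|_{H^1}.
\]
The term $a'w$ contributes at most $C\|z\|_{L^2}\|\zeta\|_{L^2}$. The remaining terms contribute at most $C(|m|_y+\sum_i|W_i|_y)\|\zeta\|_{H^2}$. Since $\|\zeta\|_{H^1}=\|z\|_{H^{-1}}$ and $\|\zeta\|_{H^2}\le C\|z\|_{L^2}$, the inequalities of Young and Gronwall give the claim.
\end{proof}

We use the following facts from the theory of uniformly parabolic equations \cite[Chapters III and V]{LSU}; note that $f(0)>0>f(1)$. For initial data in $\cM$ with bounded derivatives of all orders, \eqref{PDE} has a unique classical solution with values in $[0,1]$, and the comparison principle holds. For each $s_0>0$, these solutions are H\"older continuous on $[s_0,\infty)\times\R^d$, with constants independent of the data.

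For general $u\in\cM$ we start from $k_h*u$ and let $h\to0$. By (N3), Lemma \ref{l:stab} and the H\"older bound, the solutions converge locally uniformly for $s>0$. The limit $\Phi_su$ solves \eqref{PDE} in time-integrated distributional form. It defines a translation invariant semigroup with these properties:
\begin{itemize}
\item[(S1)] $\|\Phi_su-\Phi_s\tilde u\|_y\le e^{C_0s}\|u-\tilde u\|_y$.
\item[(S2)] $\Phi_s$ preserves order, and acts on constants as the flow of $\dot u=f(u)$.
\item[(S3)] For all $s,R,q>0$ there is $r>0$ such that $\|u-\tilde u\|_y\le r$ implies $|\Phi_su-\Phi_s\tilde u|\le q$ on $B(y,R)$.
\end{itemize}
Property (S3) follows from (S1), the H\"older bound and the Arzel\`a--Ascoli theorem.

\subsection{Generation of the interface}

For $u\in\cM$ and $r>0$ we define the regions occupied by the two phases as
\[
Z_\pm^r(u)\equiv\{y\in\R^d:\|u-\alpha_\pm\|_y\le r\}.
\]
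Let $\sigma_0=\min\{\alpha_*-\alpha_-,\alpha_+-\alpha_*\}<\frac12$.

\begin{lem}\label{l:gen}
For $r>0$ and $\sigma\in(0,\sigma_0]$ there are numbers $s(\sigma,r),L(\sigma,r)\in[1,C_r|\log\sigma|]$, with $C_r$ independent of $\sigma$, such that the following holds for $u\in\cM$ and either sign. If $\pm(u-\alpha_*)\ge\sigma$ on $B(y,L(\sigma,r))$, then $y\in Z_\pm^r(\Phi_{s(\sigma,r)}u)$.
\end{lem}

\begin{proof}
We treat the sign $+$. Let $\tilde u=u$ on $B(y,L)$ and $\tilde u=\alpha_+$ elsewhere. By (S2), $\Phi_s\tilde u$ lies between the solutions of $\dot u=f(u)$ started at $\alpha_*+\sigma$ and at $1$. Since $f'(\alpha_*)>0$, there is a time $s=O(|\log\sigma|)$, independent of $L$ and $u$, at which $\|\Phi_s\tilde u-\alpha_+\|_y\le r/2$. By (S1) and (N1), $\|\Phi_su-\Phi_s\tilde u\|_y\le Ce^{C_0s-L/2}$. This is at most $r/2$ for some $L=O(|\log\sigma|)$.
\end{proof}

\subsection{Propagation of the interface}

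\begin{lem}\label{l:prop}
Let $0<\uc<c_*<\oc$. There is $r_0>0$ with the following property. For every $r>0$ there is $S_0$ such that, for all $S\ge S_0$, $u\in\cM$ and $y\in\R^d$:
\begin{enumerate}
\item[(i)] if $y\in Z_+^{r_0}(u)$, then $B(y,\uc S)\subset Z_+^r(\Phi_Su)$;
\item[(ii)] if $B(y,\oc S)\subset Z_-^{r_0}(u)$, then $y\in Z_-^r(\Phi_Su)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $y=0$. Let $\beta=P^{-1}$, $F=f\circ\beta$, $p_\pm=P(\alpha_\pm)$ and $V=P(U)$. In the variable $v=P(u)$, equations \eqref{PDE} and \eqref{U} become
\[
\mathcal Nv\equiv\beta'(v)\partial_sv-\Delta v-F(v)=0,\qquad V''=c_*\beta'(V)|V'|-F(V).
\]
In particular $V''(\pm\infty)=0$.

\emph{Step 1: barriers.} Fix speeds $\uc<c^-<c_*<c^+<\oc$. Let $\varrho_1$ be smooth, with values in $[0,1]$ on $B(0,1)$ and equal to $|\cdot|$ outside. Put $\varrho=R\varrho_1(\cdot/R)$. Then $|\nabla\varrho|\le C$ and $|\Delta\varrho|\le C/R$. Define
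\[
v^\pm=V(z^\pm)\pm q,\qquad z^-=\varrho-c^-s-R-L,\qquad z^+=\oc S-L-c^+s-\varrho,
\]
with $q,R,L$ to be chosen. With $V$ and its derivatives evaluated at $z^\pm$,
\[
\mathcal Nv^\pm=|V'|\big(c^\pm\beta'(v^\pm)-c_*\beta'(V)\mp\Delta\varrho\big)+F(V)-F(v^\pm)+V''(1-|\nabla\varrho|^2).
\]
Since $c^\pm\ne c_*$ and $\min\beta'>0$, there is $a_1>0$ such that, for all small $q$ and large $R$,
\begin{equation}\label{barrier}
\pm\mathcal Nv^\pm\ge a_1|V'|\pm\big(F(V)-F(V\pm q)\big)-C|V''|\,1_{B(0,R)}.
\end{equation}
Because $F'(p_\pm)<0$, there are $a_2>0$ and a compact interval, both independent of small $q$, such that the second term is at least $a_2q$ when $z^\pm$ is outside this interval. On the interval, $|V'|$ is bounded below and the second term is at least $-Cq$. So for small $q$ the first two terms sum to at least $a_2q$ everywhere.

Fix such $q$ and $R$, with $q$ so small that $v^\pm\in[P(0),P(1)]$ and, for some $\sigma\in(0,\sigma_0]$,
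\[
\beta(p_-+2q)\le\alpha_*-\sigma,\qquad\beta(p_+-2q)\ge\alpha_*+\sigma.
\]
Then choose $L$ so large that $V(-L)\ge p_+-q/2$, $V(L)\le p_-+q/2$, and $C|V''(z)|\le a_2q$ for $|z|\ge L$. By \eqref{barrier}, $\pm\mathcal Nv^\pm\ge0$ as long as $|z^\pm|\ge L$ on $B(0,R)$.

\emph{Step 2: choice of $r_0$.} By (S2) there is $s_0>0$ such that
\begin{equation}\label{apriori}
p_--q/2\le P(\Phi_{s_0}u)\le p_++q/2\qquad\text{for all }u\in\cM.
\end{equation}
By (S3) there is $r_0>0$ such that $y'\in Z_\pm^{r_0}(u)$ implies $|P(\Phi_{s_0}u)-p_\pm|\le q$ on $B(y',R+2L)$.

\emph{Step 3: comparison.} In case (i), $v^-(0)\le p_+-q\le P(\Phi_{s_0}u)$ on $B(0,R+2L)$. Outside this ball $z^-(0)\ge L$, so $v^-(0)\le P(\Phi_{s_0}u)$ by \eqref{apriori}. For all $s\ge0$ we have $z^-\le-L$ on $B(0,R)\cup B(0,c^-s)$. Hence $v^-$ is a subsolution, and
\[
\Phi_{s_0+s}u\ge\alpha_*+\sigma\quad\text{on }B(0,c^-s).
\]
In case (ii), let $S$ be so large that $R_S\equiv(\oc-c^+)S-2L\ge R$. On $B(0,\oc S)$ we have $v^+(0)\ge p_-+q\ge P(\Phi_{s_0}u)$. Outside this ball $z^+(0)\le-L$, so $v^+(0)\ge P(\Phi_{s_0}u)$ by \eqref{apriori}. For $s\le S$ we have $z^+\ge L$ on $B(0,R_S)$. Hence $v^+$ is a supersolution up to time $S$, and
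\[
\Phi_{s_0+s}u\le\alpha_*-\sigma\quad\text{on }B(0,R_S),\quad 0\le s\le S.
\]
Take $s=S-s_0-s(\sigma,r)$. For large $S$ we have $c^-s\ge\uc S+L(\sigma,r)$ and $R_S\ge L(\sigma,r)$. Both claims now follow from Lemma \ref{l:gen}.
\end{proof}

\section{Proof of Theorem \ref{t:loc}}\label{s:loc}

\subsection{Overview of the proof}

Let $\QQ$ be any probability measure on paths over $[0,\bar S]$ with $H\equiv H(\QQ|\PP_\eta)<\infty$. We show that if $H$ is small compared with $|Y|\ell^d$, then under $\QQ$ the error terms of Lemma \ref{l:stab} are small near a typical point of $Y$. We then take $\QQ$ to be $\PP_\eta$ conditioned on the event in Theorem \ref{t:loc}. We use the entropy inequality \cite[Appendix 1.8]{KL} in the two forms
\begin{equation}\label{ent}
E^{\QQ}[X]\le H(\QQ|\PP)+\log E^{\PP}[e^X],\qquad \QQ(E)\le\frac{\log2+H(\QQ|\PP)}{\log(1/\PP(E))},
\end{equation}
valid for any two probability measures.

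In this section $\ell$ is large. Constants $C$ depend on $d$, the rates, $k$, $\bar S$ and the local function under consideration. Constants $C_h$ may also depend on the mollification scale $h\in(0,\frac14]$. No constant depends on $N$, $\ell$, $\eta$, $Y$ or $\QQ$.

\subsection{A local bound on the Dirichlet form}

Let $\bar\mu=\bar S^{-1}\int_0^{\bar S}\QQ(\xi(s)\in\cdot)\,ds$. Let $\mu=(1-\ell^{-2})\bar\mu+\ell^{-2}\nu_{1/2}$, and let $\mu_A$ be the marginal of $\mu$ on $A\subset\T_N^d$. For a bond $b\subset A$, define
\[
D_b(A)\equiv\Big(\sum_{\zeta\in\{0,1\}^A}\big(\sqrt{\mu_A(\zeta^b)}-\sqrt{\mu_A(\zeta)}\big)^2\Big)^{1/2}\le\sqrt2 .
\]
By the Cauchy--Schwarz inequality, $D_b(A)$ is nondecreasing in $A$.

Let the integer $R_0$ bound the diameter, in the maximum norm, of $b\cup\operatorname{supp}c_b$ for all $b$. Given a nonempty set $A_0\subset\T_N^d$, let $A_n$ be its $nR_0$-neighborhood. Thus, if $b$ meets $A_n$, then $b\cup\operatorname{supp}c_b\subset A_{n+1}$. Put $M=\lceil\ell\rceil$, and note that $|A_M|\ge\ell$.

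\begin{lem}\label{l:DF}
We have $\displaystyle\ \ell^2\sum_{b:\,b\cap A_0\ne\emptyset}D_b(A_1)^2\le C(H+|A_M|)$.
\end{lem}

\begin{proof}
\emph{Step 1: a test function.} Let $\psi_n(\eta)=\sqrt{\mu_{A_n}(\eta|_{A_n})}$, and define
\[
\psi=\prod_{n=0}^{M-1}\psi_n^{\theta_n},\qquad\theta_n=\frac{M-n}{2M^2},\qquad\Theta_n=\sum_{j=n+1}^{M-1}\theta_j=\frac{(M-n)(M-n-1)}{4M^2}.
\]
Then $\sum_n\theta_n\le\frac12$, $\Theta_0\ge\frac18$, and $\theta_n^2/\Theta_n\le2M^{-2}$ for $n\le M-2$. Since $\ell^{-1}2^{-|A_n|/2}\le\psi_n\le1$, we have $|\log\psi|\le C|A_M|$.

Under $\PP_\eta$, the random variable
\[
\frac{\psi(\xi(\bar S))}{\psi(\xi(0))}\exp\Big(-\int_0^{\bar S}\frac{\cL\psi}{\psi}(\xi(s))\,ds\Big)
\]
has mean one. By \eqref{ent}, $-E^{\bar\mu}[\cL\psi/\psi]\le C(H+|A_M|)$. Pointwise, $-\cL\psi/\psi$ is at most the total rate of the jumps that can change $\psi$, which is at most $C\ell^2|A_M|$. So the same bound holds with $\mu$ in place of $\bar\mu$.

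Flipping a fixed set of sites is a bijection of configurations. Therefore, if $\eta'$ denotes $\eta$ flipped on a fixed set,
\begin{equation}\label{flip}
E^\mu\big[(\psi_n(\eta')/\psi_n(\eta))^2\big]=1.
\end{equation}
The weighted AM--GM inequality gives $\psi(\eta^x)/\psi(\eta)\le1+\sum_n\theta_n\psi_n(\eta^x)/\psi_n(\eta)$. With \eqref{flip}, this yields $E^\mu[L_G\psi/\psi]\le C|A_M|$. Hence
\begin{equation}\label{DV}
\ell^2\sum_bI_b\le C(H+|A_M|),\qquad I_b\equiv E^\mu\Big[c_b\Big(1-\frac{\psi(\eta^b)}{\psi(\eta)}\Big)\Big].
\end{equation}
Only the at most $2d|A_M|$ bonds meeting $A_{M-1}$ contribute.

\emph{Step 2: a single bond.} Fix such a bond $b$. Let $n$ be the smallest index for which $b$ meets $A_n$, and put $D=D_b(A_{n+1})$. Let $J_j=\psi_j(\eta^b)/\psi_j(\eta)$, so that $J_j=1$ for $j<n$. Write $J=J_n$ and $\theta=2\theta_n\le1$. By the weighted AM--GM inequality,
\[
1-\frac{\psi(\eta^b)}{\psi(\eta)}\ge\frac12(1-J^{\theta})+\sum_{j=n+1}^{M-1}\theta_j(1-J_j).
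\]
For $j>n$, both $b$ and the support of $c_b$ lie in $A_j$. Since $c_b(\zeta^b)=c_b(\zeta)$, we get with $c_{\min}=\min c_b>0$ that
\[
E^\mu[c_b(1-J_j)]=\frac12\sum_{\zeta\in\{0,1\}^{A_j}}c_b(\zeta)\big(\psi_j(\zeta^b)-\psi_j(\zeta)\big)^2\ge\frac{c_{\min}}2D^2.
\]

It remains to treat the index $n$. The functions $c_b$ and $J$ depend only on $\zeta=\eta|_{A_{n+1}}$, and $J(\zeta^b)=1/J(\zeta)$. Write $G=\psi_{n+1}(\zeta)$ and $G_b=\psi_{n+1}(\zeta^b)$. Pairing $\zeta$ with $\zeta^b$ gives
\[
E^\mu[c_b(J^\theta-1)]=\sum_{\zeta:\,J(\zeta)>1}c_b\,(J^\theta-1)\,(G^2-J^{-\theta}G_b^2).
\]
For $J>1$ we have $J^\theta-1\le\theta J$ and
\[
G^2-J^{-\theta}G_b^2\le2G(G-J^{-\theta/2}G_b)\le2G\big(|G-G_b|+(J^\theta-1)G\big).
\]
Moreover, $\eta^b$ is either $\eta$ or $\eta$ flipped on $b$, so $\sum_\zeta J^2G^2=E^\mu[J^2]\le2$ by \eqref{flip}. The Cauchy--Schwarz inequality now gives $E^\mu[c_b(J^\theta-1)]\le C(\theta D+\theta^2)$. Altogether,
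\[
I_b\ge\frac{c_{\min}}2\Theta_nD^2-C\theta_nD-C\theta_n^2\ge\frac{c_{\min}}4\Theta_nD^2-\frac C{M^2}.
\]
For $n\le M-2$, the last step uses Young's inequality and $\theta_n^2/\Theta_n\le2M^{-2}$. For $n=M-1$ it uses $\theta_n\le M^{-2}$ and $D\le\sqrt2$. We insert this in \eqref{DV} and keep the positive terms only for bonds with $n=0$.
\end{proof}

\subsection{Replacement and martingale estimates}

Fix a nonempty separated set $Y$, and put $\bar H=H/(|Y|\ell^d)$. For a local function $g$, let $\tilde g(u)=E^{\nu_u}[g]$ and $g^\sharp(s,y)=\tau_{\lfloor\ell y\rfloor}g(\xi(s))$. Define
\[
\rho_h=k_h*\rho,\qquad W_g=k_h*g^\sharp-\tilde g(\rho_h).
\]

\begin{lem}\label{l:repl}
For all $\ell$ large enough, depending on $h$ and $g$,
\[
\frac1{|Y|}\sum_{y\in Y}E^\QQ\int_0^{\bar S}|W_g(s)|_y^2\,ds\le Ch(1+\bar H).
\]
\end{lem}

\begin{proof}
By linearity we may take $g=\prod_{j=1}^p\eta_{x_j}$ with distinct sites $x_j$, so that $\tilde g(u)=u^p$. For $x_0\in\Z^d$ and $w\in[0,1)^d$, the value of $W_g$ at $(x_0+w)/\ell$ is $\tau_{x_0}W(\xi(s))$, where
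\[
W=\sum_x\pi(x)\tau_xg-\bar\eta^p,\qquad\bar\eta=\sum_x\pi(x)\eta_x,\qquad\pi(x)=\int_{(x+[0,1)^d)/\ell}k_h(w/\ell-y')\,dy'.
\]
The weights $\pi$ sum to one, vanish for $|x|_\infty>h\ell+2$, and satisfy $\pi\le C(h\ell)^{-d}\le Ch$ for large $\ell$.

Fix $z\in\Z^d$. Let $X\subset\T_N^d$ consist of the sites $x$ whose cell $(x+[0,1)^d)/\ell$ meets $Y+z+[0,1)^d$ modulo the period. Let $A_0$ be the $\ell$-neighborhood of $X$ in the maximum norm. Then $|A_M|\le C|Y|\ell^d$. We claim that, uniformly in $z$ and $w$,
\begin{equation}\label{claim}
\sum_{x_0\in X}E^\mu[(\tau_{x_0}W)^2]\le Ch(H+|A_M|).
\end{equation}
Since $\bar\mu\le2\mu$ and $Y$ is separated, integrating \eqref{claim} over $w$ gives
\[
\sum_{y\in Y}E^\QQ\int_0^{\bar S}\int_{y+z+[0,1)^d}W_g^2\,dy'\,ds\le Ch|Y|(1+\bar H).
\]
The lemma follows on multiplying by $\sup_{z+[0,1)^d}\omega_0^2$ and summing over $z$.

To prove \eqref{claim}, we expand one factor $W$ in a telescoping sum:
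\[
W^2=\sum_{j=1}^p\sum_{x,x'}\pi(x)\pi(x')(\eta_{x+x_j}-\eta_{x'})F_{x,j},\qquad F_{x,j}=W\bar\eta^{j-1}\prod_{i>j}\eta_{x+x_i}.
\]
Here $|F_{x,j}|\le1$. The terms with $x'\in\{x+x_i:i>j\}$ have total weight at most $Ch$. In every other term, exchanging the values at $x+x_j$ and $x'$ changes $F_{x,j}$ by at most $C\max\pi\le Ch$.

Consider such a term, translated by $x_0\in X$, and write it as $(\eta_a-\eta_{a'})F$. It depends only on sites of $A_0$. Let $\mu_{A_1}'$ be the image of $\mu_{A_1}$ under the exchange of $a$ and $a'$. Making this exchange in the expectation gives
\[
E^\mu[(\eta_a-\eta_{a'})F]\le Ch+\tfrac12\|\mu_{A_1}-\mu_{A_1}'\|_1\le Ch+\Big\|\sqrt{\mu_{A_1}}-\sqrt{\mu_{A_1}'}\Big\|_2,
\]
where the norms are taken with respect to counting measure. Let $\Lambda$ be a shortest lattice path from $x+x_j$ to $x'$. It has at most $Ch\ell$ bonds, and $x_0+\Lambda\subset A_0$. The exchange of $a$ and $a'$ is a product of exchanges along $x_0+\Lambda$, in which each bond occurs at most twice. Each exchange is an isometry for $\|\cdot\|_2$, so the last norm is at most $2\sum_{b\in x_0+\Lambda}D_b(A_1)$. By the Cauchy--Schwarz inequality and Lemma \ref{l:DF},
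\[
\sum_{x_0\in X}\sum_{b\in x_0+\Lambda}D_b(A_1)\le Ch\ell\sum_{b\subset A_0}D_b(A_1)\le Ch\,|A_0|^{1/2}(H+|A_M|)^{1/2}.
\]
Averaging over $x,x'$ with the weights $\pi$ and summing over $j$ proves \eqref{claim}.
\end{proof}

By (EX), $L_K\eta_x=\sum_i(\tau_{x+e_i}+\tau_{x-e_i}-2\tau_x)g_i$. Also $L_G\eta_x=\tau_xg_0$. Let $\Delta_i^\ell$ be the second difference quotient in direction $i$ with mesh $1/\ell$. Then for each $y$,
\begin{equation}\label{Dynkin}
m(s,y)\equiv\rho_h(s,y)-\rho_h(0,y)-\int_0^s\Big\{\sum_{i=1}^d\Delta_i^\ell(k_h*g_i^\sharp)+k_h*g_0^\sharp\Big\}(s',y)\,ds'
\end{equation}
is a $\PP_\eta$-martingale, and $|m|\le C_h$ for $s\le\bar S$.

\begin{lem}\label{l:mart}
For all $s\le\bar S$ and $\lambda\in(0,1]$,
\[
\frac1{|Y|}\sum_{y\in Y}E^\QQ|m(s)|_y^2\le C_h\Big(\lambda+\frac{\bar H+\ell^{-d}}\lambda\Big).
\]
\end{lem}

\begin{proof}
Fix $z\in\R^d$ and signs $\iota_y=\pm1$. Regard $\Xi=\ell^d\sum_{y\in Y}\iota_y\rho_h(y+z)$ as a function of the configuration. It depends on at most $C|Y|\ell^d$ sites. Since $Y$ is separated, a flip changes $\Xi$ by at most $C_h$ and an exchange changes it by at most $C_h/\ell$. Therefore
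\[
e^{-\lambda\Xi}\cL e^{\lambda\Xi}-\lambda\cL\Xi\le C_h\lambda^2|Y|\ell^d.
\]
The exponential martingale of $\lambda\Xi$ then shows that $\exp(\lambda\ell^d\sum_y\iota_ym(s,y+z))$ has $\PP_\eta$-mean at most $\exp(C_h\lambda^2|Y|\ell^d)$. Summing over the $2^{|Y|}$ choices of signs and using \eqref{ent}, we obtain
\[
\lambda\ell^d\sum_{y\in Y}E^\QQ|m(s,y+z)|\le H+|Y|\log2+C_h\lambda^2|Y|\ell^d.
\]
Finally, use $m^2\le C_h|m|$ and integrate against $\omega_0(z)^2\,dz$.
\end{proof}

\subsection{Proof of Theorem \ref{t:loc}}

Replacing $\Delta_i^\ell$ by $\partial_i^2$ in \eqref{Dynkin} changes the integrand by at most $C_h\ell^{-2}$. Recall that $\tilde g_0=f$ and $\tilde g_i=P$ for $i\ge1$. Thus Lemma \ref{l:stab} applies to $u=\rho_h$ and $\tilde u(s)=\Phi_s\rho(0)$, with $W_i=W_{g_i}$ for $i\ge1$ and $|W_0-W_{g_0}|\le C_h\ell^{-2}$. Using (N1), and (N3) at the times $0$ and $s$, we get
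\[
\|\rho(s)-\Phi_s\rho(0)\|_y^2\le Ch^2+C_h\ell^{-4}+C|m(s)|_y^2+C\int_0^{\bar S}\Big\{|m|_y^2+\sum_{i=0}^d|W_{g_i}|_y^2\Big\}ds'.
\]

Let $E$ be the event in Theorem \ref{t:loc}, and suppose that $\PP_\eta(E)>\exp(-\kappa|Y|\ell^d)$ with $\kappa\le1$. Take $\QQ=\PP_\eta(\cdot\,|E)$. Then $H=-\log\PP_\eta(E)$, so $\bar H\le\kappa$. We take $\QQ$-expectations in the last display and average over $Y$. Lemmas \ref{l:repl} and \ref{l:mart}, with $\lambda=\sqrt\kappa$, give
\[
\delta^2\le Ch+C_h\big(\sqrt\kappa+\ell^{-d}/\sqrt\kappa+\ell^{-4}\big).
\]
This is false if we choose first $h$ small, then $\kappa$ small, and then $\ell_0$ large. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{The initial configuration}

For a product measure $\nu$ on $\mathcal X_N$, define its profile by $\bar u(y)=E^\nu[\eta_{\lfloor\ell y\rfloor}]$.

\begin{lem}\label{l:init}
For each $\delta>0$ there is $\kappa>0$ such that, for $\ell$ large and $\e\le\frac1{10}$,
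\[
\nu\big(\|(\rho(0)-\bar u)1_B\|_y>\delta\big)\le e^{-\kappa\ell^d}
\]
for all product measures $\nu$, all $y\in\R^d$ and all measurable $B\subset\R^d$.
\end{lem}

\begin{proof}
Let $w=(\rho(0)-\bar u)1_B$. By (N1) and (N3) there are $h,R,\delta'>0$, depending only on $\delta$, such that $\|w\|_y\le\delta$ whenever $|k_h*w|\le2\delta'$ on $B(y,R)$. Since $k_h*w$ is $C_h$-Lipschitz, it suffices that $|k_h*w|\le\delta'$ at a bounded number of points. At each point, $k_h*w$ is a weighted sum of independent centered variables bounded by one. The weights are nonnegative, are at most $C_h\ell^{-d}$, and sum to at most one. Hoeffding's inequality completes the proof.
\end{proof}

\subsection{A fixed time}

Let $\mu^N=\nu_0^N$, with profile $\bar u$. We regard subsets of $\T^d$ as periodic subsets of $\R^d$. Fix $a>0$, and choose $0<\uc<c_*<\oc$ with $(\oc-\uc)T\le a/4$. Let $r_0$ be as in Lemma \ref{l:prop}, fix $r\le r_0$, and let $S_0$ be given by that lemma for $r/2$.

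Choose a finite set $F_+\subset G_0$ such that every point of $G_0$ is within distance $a/2$ of $F_+$. Let $F_-=\{\dist(\cdot,G_0)\ge a/2\}$. By (IP) there is $\sigma\in(0,\sigma_0]$ such that $\pm(u_0-\alpha_*)\ge\sigma$ on a neighborhood of $F_\pm$. Put $s_1=s(\sigma,r/4)$ and $\delta=e^{-C_0s_1}r/4$.

Let $t\in[t_0,T]$. For large $N$ we can write $t/\e=s_1+nS$ with $n\in\mathbb N$ and $S\in[S_0,2S_0]$. Set $s_0=0$ and $s_{j+1}=s_1+jS$. Let $\Omega_t$ be the event that, for all $y\in\R^d$ and $0\le j\le n$,
\[
\|\rho(0)-\bar u\|_y\le\delta,\qquad\|\rho(s_{j+1})-\Phi_{s_{j+1}-s_j}\rho(s_j)\|_y\le r/2.
\]
By periodicity and (N2), it suffices to check these bounds, with smaller constants, at $C\e^{-d}$ points $y$. Lemma \ref{l:init}, the Markov property and Theorem \ref{t:loc} with $|Y|=1$ give
\begin{equation}\label{union}
\PP^{\nu_0^N}(\Omega_t^c)\le C\e^{-d-1}e^{-\kappa\ell^d}\le CN^{d+1}e^{-\kappa\ell^d},
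\end{equation}
with $C,\kappa>0$ independent of $N$ and $t$.

We now work on $\Omega_t$. If $\e y\in F_\pm$ and $N$ is large, then $\pm(\bar u-\alpha_*)\ge\sigma$ on $B(y,L(\sigma,r/4))$. Lemma \ref{l:gen} and (S1) give $y\in Z_\pm^r(\rho(s_1))$. By Lemma \ref{l:prop} and induction on $j\le n$,
\begin{align*}
\{y:\dist(y,\e^{-1}F_+)\le\uc jS\}&\subset Z_+^r(\rho(s_{j+1})),\\
\{y:B(y,\oc jS)\subset\e^{-1}F_-\}&\subset Z_-^r(\rho(s_{j+1})).
\end{align*}
Take $j=n$, so that $\e nS=t-\e s_1$. By the choice of $\uc,\oc,F_\pm$, for large $N$ we obtain
\begin{equation}\label{phases}
\begin{aligned}
v/\e&\in Z_+^r(\rho(t/\e))&&\text{if }\dist(v,G_0)\le c_*t-a,\\
v/\e&\in Z_-^r(\rho(t/\e))&&\text{if }\dist(v,G_0)\ge c_*t+a.
\end{aligned}
\end{equation}
Since $\rho(t/\e,v/\e)=\eta^N_{\lfloor Nv\rfloor}(t)$ and $\phi$ is smooth,
\begin{equation}\label{emp}
\langle\alpha^N(t),\phi\rangle=\int_{\T^d}(k*\rho(t/\e))(v/\e)\,\phi(v)\,dv+O(\e).
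\end{equation}
By \eqref{phases} and (N3), on $\Omega_t$ we therefore have
\[
|\langle\alpha^N(t),\phi\rangle-\langle\chi_{\Gamma_t},\phi\rangle|\le C_\phi\Big(r+\e+\big|\{|\dist(\cdot,G_0)-c_*t|<a\}\big|\Big),
\]
where $C_\phi$ does not depend on $a$ or $r$.

The gradient of $\dist(\cdot,G_0)$ has length one a.e.\ outside $\overline{G_0}$, and it vanishes a.e.\ on any level set. So all positive level sets are null, and $t\mapsto|G_t|$ is continuous on $(0,\infty)$. Choosing first $a$ and then $r$ small, the right-hand side is at most $\gamma/2$ for all $t\in[t_0,T]$ and all large $N$.

\subsection{Uniformity in time and general initial distributions}

Cover $[t_0,T]$ by $O(N^{d+2})$ intervals of length at most $N^{-d-2}$, and apply the preceding bound at their endpoints. The total jump rate of $\eta^N$ is at most $CN^{d+2}$. So the probability of more than $\ell^d$ jumps in a given interval is at most $Ce^{-\ell^d}$. At most $\ell^d$ jumps change $\langle\alpha^N,\phi\rangle$ by $O(\ell^d/N^d)=O(\e^d)$. Also, $t\mapsto\langle\chi_{\Gamma_t},\phi\rangle$ is uniformly continuous on $[t_0,T]$.

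By \eqref{union}, the event in Theorem \ref{t:main} thus has $\PP^{\nu_0^N}$-probability at most $CN^{2d+3}e^{-\kappa\ell^d}$ for some $\kappa>0$. Since $\ell^d/\log N\to\infty$, this is at most $e^{-\kappa\ell^d/2}$ for large $N$. For general $\mu^N$ we have $H(\PP^{\mu^N}|\PP^{\nu_0^N})=H(\mu^N|\nu_0^N)=o(\ell^d)$, and the second inequality in \eqref{ent} finishes the proof. \qed

\section{Proof of Theorem \ref{t:opt}}\label{s:opt}

In this section we assume only that $\e\to0$ and $\ell\to\infty$. The union bound \eqref{union} is no longer useful, and we replace it by a contour argument.

\subsection{Growth of a droplet}

\begin{lem}\label{l:growth}
Let $t>0$ and $0<\hat c<c_*$. For every small enough $r>0$,
\[
\PP_\eta\big(y'\in Z_+^r(\rho(s))\big)\to1\qquad\text{as }N\to\infty,
\]
uniformly over $s\in[\frac t{2\e},\frac t\e]$ and over all $\eta,y,y'$ with $y\in Z_+^r(\rho(0))$ and $|y'-y|\le\hat cs$.
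\end{lem}

\begin{proof}
Apply Lemma \ref{l:prop} with some $\uc\in(\hat c,c_*)$ and $\oc=2c_*$. Let $r\le r_0$. Take $S_0$ as in that lemma for $r/2$, and enlarge it so that $S_0\ge\max\{2t,(\uc-\hat c)^{-1}\}$. Write $s=2nS$ with $n\in\mathbb N$ and $S\in[S_0,2S_0]$. For $(i,j)$ in the square $Q=\{0,\dots,n\}^2$, set
\[
y_{ij}=y+\frac{i+j}{2n}(y'-y)+(i-j)e_1.
\]
Call $(i,j)\ne(0,0)$ \emph{closed} if
\[
\big\|\rho((i+j)S)-\Phi_S\rho((i+j-1)S)\big\|_{y_{ij}}>r/2,
\]
and \emph{open} otherwise. For a fixed value of $i+j$, the points $y_{ij}$ lie on a line parallel to $e_1$, at mutual distances between $2$ and $2n\le1/(2\e)$. Hence they form a separated set. By Theorem \ref{t:loc} and the Markov property, any given set of $l$ sites is entirely closed with probability at most $p^l$, where $p=e^{-\kappa\ell^d}\to0$.

Let $\mathcal C\subset Q$ consist of $(0,0)$ and all sites that can be reached from it by steps to the right or upwards onto open sites. Each step moves $y_{ij}$ by at most $\hat cS+1\le\uc S$. By Lemma \ref{l:prop}(i) and induction, $y_{ij}\in Z_+^r(\rho((i+j)S))$ for all $(i,j)\in\mathcal C$. As $y_{nn}=y'$, it suffices to show that $(n,n)\in\mathcal C$ with probability tending to one.

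Suppose that $(n,n)\notin\mathcal C$, and let $\mathcal D$ be the connected component of $Q\setminus\mathcal C$ containing $(n,n)$. Both $\mathcal D$ and $Q\setminus\mathcal D$ are connected. So the dual edges between them form a self-avoiding path, which starts on the left or top side of the square and ends on the bottom or right side. Each of its steps has a site of $\mathcal C$ on its right and a site of $\mathcal D$ on its left. For a step to the east or south, the site on the left is a successor of the site on the right, and so it is closed.

Let $l$ be the length of the path. It starts above the diagonal and ends below it, so at least $l/2$ of its steps go east or south. Each site arises from at most two such steps. The path therefore determines at least $l/4$ closed sites. It must start within distance $l$ of $(0,0)$ or $(n,n)$, so there are at most $2l\,3^l$ such paths. We conclude that
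\[
\PP_\eta((n,n)\notin\mathcal C)\le\sum_{l\ge1}2l\,3^lp^{l/4}\to0.\qedhere
\]
\end{proof}

\subsection{The cost of a droplet}

Let $r_*$ be the constant $r_0$ of Lemma \ref{l:prop} for $\uc=c_*/2$ and $\oc=2c_*$. For $\sigma\in(0,\sigma_0]$, put $L_\sigma=L(\sigma,r_*)\le C|\log\sigma|$. By Lemmas \ref{l:gen} and \ref{l:prop}(i), for every $r>0$ there is a time $s_1=s_1(\sigma,r)$ such that
\begin{equation}\label{seed}
u\ge\alpha_*+\sigma\text{ on }B(y,L_\sigma)\quad\Longrightarrow\quad y\in Z_+^{r/4}(\Phi_{s_1}u).
\end{equation}
Note that the radius $L_\sigma$ does not depend on $r$.

Let $y$ satisfy $\e B(y,L_\sigma+1)\subset G^\sigma$. Let $\nu^y$ be the product measure obtained from $\nu_0^N$ by changing the mean to $\max\{u_0(x/N),\alpha_*+\sigma\}$ at the sites $x$ whose cells meet $B(y,L_\sigma)$. The means that actually change lie in $[\alpha_-,\alpha_+]$ and change by at most $2\sigma$. Hence, for large $N$,
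\begin{equation}\label{cost}
H(\nu^y|\nu_0^N)\le\Upsilon(\sigma)\ell^d,\qquad\Upsilon(\sigma)\equiv C\sigma^2|\log\sigma|^d,
\end{equation}
with $C$ independent of $\sigma$. In particular $\Upsilon(\sigma)\to0$ as $\sigma\to0$.

Let $\bar u^y$ be the profile of $\nu^y$. Given $r>0$, define the event
\[
E_y=\big\{\|(\rho(0)-\bar u^y)1_{B(y,L_\sigma)}\|_y\le e^{-C_0s_1}r/4\big\}.
\]
It depends only on the sites whose cells meet $B(y,L_\sigma)$. By Lemma \ref{l:init}, $\nu^y(E_y)\to1$ uniformly in $y$. So \eqref{ent} and \eqref{cost} give, for large $N$,
\begin{equation}\label{lower}
\nu_0^N(E_y)\ge\tfrac14e^{-2\Upsilon(\sigma)\ell^d}.
\end{equation}

On $E_y$, apply \eqref{seed} to the function equal to $\bar u^y$ on $B(y,L_\sigma)$ and to $\rho(0)$ elsewhere. With (S1), this gives $y\in Z_+^{r/2}(\Phi_{s_1}\rho(0))$. By Theorem \ref{t:loc},
\begin{equation}\label{start}
\inf_{\eta\in E_y}\PP_\eta\big(y\in Z_+^r(\rho(s_1))\big)\to1,\qquad\text{uniformly in }y.
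\end{equation}

\subsection{Proof of Theorem \ref{t:opt}}

(1) Fix $\sigma$ so small that $4A\Upsilon(\sigma)\le1$. Along the subsequence, \eqref{lower} gives $\nu_0^N(E_y)\ge\frac14N^{-1/2}$. Let $t>0$ and $\dist(v,G^\sigma)<c_*t$. Choose $\hat c<c_*$ and a small ball $O\subset G^\sigma$ of positive radius such that $\sup_{v'\in O}|v-v'|<\hat ct$. Let $r$ be small enough for Lemma \ref{l:growth}.

The set $\e^{-1}O$ contains at least $C_1^{-1}\e^{-d}$ disjoint balls $B(y,L_\sigma+1)$, with $C_1$ independent of $N$. The corresponding events $E_y$ are independent under $\nu_0^N$. Since $\e^{-d}=N^d/\ell^d\ge N^d/(A\log N)$, at least one of them occurs with probability tending to one. Let $y$ be the first such point in some fixed order; it is a function of the initial configuration. For large $N$ we have $|v/\e-y|\le\hat c(t/\e-s_1)$. By \eqref{start}, the Markov property at time $s_1$ and Lemma \ref{l:growth},
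\[
\PP^{\nu_0^N}\big(v/\e\in Z_+^r(\rho(t/\e))\big)\to1.
\]
This holds for all small $r$. By (N3), $(k*\rho(t/\e))(v/\e)\to\alpha_+$ in probability for each $v$ with $\dist(v,G^\sigma)<c_*t$. Now \eqref{emp} and dominated convergence prove (1).

(2) Fix $\sigma$ with $\Upsilon(\sigma)\le\gamma$, and a point $v_0\in G^\sigma\setminus\overline{G_0}$. Take $y=v_0/\e$ and $\mu^N=\nu^y$. The entropy bound is \eqref{cost}, and $\mu^N(E_y)\to1$ for every $r>0$. For each $v$ with $|v-v_0|<c_*t$, \eqref{start} and Lemma \ref{l:growth} show as above that $(k*\rho(t/\e))(v/\e)\to\alpha_+$ in probability. We conclude again by \eqref{emp} and dominated convergence. \qed

\end{document}
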